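# An elementary proof of the Jacob–Schwenninger–Zwart theorem on parabolic control systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob, Schwenninger and Zwart proved that three properties of an exponentially stable semigroup on a Hilbert space are equivalent: all scalar control operators are $L^\infty$-admissible; all mild solutions with bounded finite-dimensional inputs are continuous; the semigroup is analytic and similar to a contraction semigroup. Their proof rests on the theory of the $H^\infty$-calculus. We give a short proof that uses a telescoping sum, an average over signs and one integration by parts. The same argument yields their theorem on integral input-to-state stability, and a version without any stability assumption.

## 1. Introduction

Let $A$ generate a $C_0$-semigroup $T$ on a complex Hilbert space $X$. Let $X_{-1}\supset X$ be the extrapolation space, and let $T_{-1}$ and $A_{-1}\in\mathcal L(X,X_{-1})$ be the usual extensions. For $B\in\mathcal L(U,X_{-1})$, the mild solution of $\dot z=Az+Bu$, $z(0)=z_0\in X$, is
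$$
z(\tau)=T(\tau)z_0+\int_0^\tau T_{-1}(s)Bu(\tau-s)\,ds .
$$
The operator $B$ is *$L^\infty$-admissible* if $\int_0^\tau T_{-1}(s)Bu(s)\,ds\in X$ for all $\tau>0$ and $u\in L^\infty(0,\tau;U)$. The semigroup is *similar to a contraction semigroup* if $ST(\cdot)S^{-1}$ is contractive for some invertible $S\in\mathcal L(X)$. Equivalently, $T$ is contractive for an equivalent Hilbert norm.

The main theorem of [JSZ] is the following.

**Theorem 1** ([JSZ, Theorem 1]). *If $T$ is exponentially stable, the following are equivalent.*

- (i) *Every $B\in\mathcal L(\mathbb C,X_{-1})$ is $L^\infty$-admissible.*
- (ii) *Whenever $\dim U<\infty$, $B\in\mathcal L(U,X_{-1})$ and $u\in L^\infty_{\rm loc}([0,\infty);U)$, the mild solutions are continuous $X$-valued functions.*
- (iii) *$T$ is bounded analytic and similar to a contraction semigroup.*

### Previous proofs

For (i)⇒(iii), the proof in [JSZ] first derives analyticity and a weak square function estimate. A theorem of Cowling, Doust, McIntosh and Yagi [CDMY] then gives a bounded $H^\infty$-calculus on large sectors. McIntosh's theorem [M] reduces the angle and gives square function estimates. Finally, Le Merdy's theorem [LM] gives the similarity. See [H, Chapter 7] for this theory and for the independent work of Franks and of Grabowski and Callier.

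For (iii)⇒(ii), the proof starts from the bounded $H^\infty$-calculus of a contraction semigroup, which is a form of von Neumann's inequality. McIntosh's theorem gives $L^2$-admissibility of $(-A)^{1/2}$. This is converted into admissibility for an Orlicz space, and continuity follows from [JNPS].

The implication (i)⇒(ii) is now known for each admissible operator separately, under far weaker hypotheses. See [AGPS] and [PS] for reflexive spaces. Arora, Preußler and Schwenninger [APS] proved it for all Banach spaces, solving a problem of Weiss [W]. They also showed that input-to-state stability (ISS) and integral ISS with respect to $L^\infty$ coincide for linear systems. These results use weak compactness and do not give the equivalence with (iii). For that equivalence, the route described above is the simplest that I know of in the literature.

### What is new

The contribution of this paper is the proof. Put
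$$
J_k=(I-2^kA)^{-1},\qquad D_k=J_{k+1}-J_k\qquad(k\in\mathbb Z).
$$
We pass through the following condition.

> **(D)** $T$ is bounded analytic, and there is $K$ such that for all $x\in X$
> $$\sum_{k\in\mathbb Z}\|D_kx\|^2\le K^2\|x\|^2,\qquad \sum_{k\in\mathbb Z}\|D_k^*x\|^2\le K^2\|x\|^2 .$$

Each of (i) and (iii) implies (D) in a few lines. From (D) we derive one inequality, (6) below, which bounds the state by the running averages of the input. This inequality gives both (ii) and (iii).

The proof uses none of the results described under "Previous proofs". It needs no functional calculus, fractional powers, dilations, Orlicz spaces or weak compactness. The square function estimate that it requires is proved in full.

Section 2 contains the whole proof of Theorem 1. Sections 3 and 4 are supplements. They recover the results of [JSZ] on integral ISS, Orlicz admissibility and the Weiss conjecture for Hilbert spaces and finite-dimensional inputs, and they dispense with the dense range hypothesis used there. The Banach space variants in [JSZ] are not treated.

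### Standard facts used

We use the closed graph theorem, the uniform boundedness principle and the basic properties of $C_0$-semigroups. In particular, $A^*$ generates $T^*$, and the generator of a contraction semigroup satisfies $\operatorname{Re}\langle Ax,x\rangle\le0$ on $D(A)$.

We also use the textbook characterisation of analyticity [ABHN, Corollary 3.7.12 and Theorem 3.7.19]. For a bounded $C_0$-semigroup, the following are equivalent:

- $T$ is bounded analytic;
- $\sup_{\operatorname{Re}\lambda>0}\|\lambda(\lambda-A)^{-1}\|<\infty$;
- $T(t)X\subset D(A)$ for all $t>0$, and $\sup_{t>0}\|tAT(t)\|<\infty$.

In that case $A^2T(t)=(AT(t/2))^2$, so there is $M$ with
$$
\|t^jA^jT(t/2)\|\le M\qquad(t>0,\ j=0,1,2). \tag{1}
$$

## 2. Proof of Theorem 1

Exponential stability gives $0\in\rho(A)$, so every element of $X_{-1}$ has the form $A_{-1}x$ with $x\in X$. For scalar $u\in L^\infty(0,\infty)$ and $x\in X$, put
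$$
\Phi(u)x=\int_0^\infty u(s)\,T_{-1}(s)A_{-1}x\,ds .
$$
This defines a bounded bilinear map $L^\infty\times X\to X_{-1}$. For $r>0$ and $\operatorname{Re}\lambda>0$,
$$
\Phi(\mathbf 1_{[0,r]})=T(r)-I,\qquad \Phi(e^{-\lambda\,\cdot})=\lambda(\lambda-A)^{-1}-I. \tag{2}
$$

The implication (ii)⇒(i) is immediate from the definitions. It remains to show that each of (i) and (iii) implies (D), and that (D) implies (ii) and (iii).

### Step 1. (iii) implies (D)

A similarity replaces $D_k$ by $SD_kS^{-1}$ and $D_k^*$ by $(S^*)^{-1}D_k^*S^*$, so it preserves (D). We may therefore assume that $T$ is contractive.

Let $p=J_kx$ and $q=J_{k+1}x$. From $p-2^kAp=x=q-2^{k+1}Aq$ we get $p-q=2^kA(p-2q)$. Dissipativity gives
$$
0\ge 2\operatorname{Re}\langle p-q,\,p-2q\rangle=3\|p-q\|^2-\|p\|^2+\|q\|^2 .
$$
That is,
$$
3\|D_kx\|^2\le\|J_kx\|^2-\|J_{k+1}x\|^2 .
$$
The right side telescopes and $\|J_k\|\le1$. Hence $\sum_k\|D_kx\|^2\le\frac13\|x\|^2$. The same argument applies to $T^*$.

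### Step 2. (i) implies (D)

By (i), the map $(u,x)\mapsto\Phi(u)x$ sends $L^\infty(0,1)\times X$ into $X$. As a map into $X$, it is separately continuous by the closed graph theorem, and hence bounded by the uniform boundedness principle. For general $u\in L^\infty(0,\infty)$ we have
$$
\Phi(u)=\sum_{n\ge0}T(n)\,\Phi\big(\mathbf 1_{[0,1]}\,u(n+\cdot)\big).
$$
Since $\sum_n\|T(n)\|<\infty$, there is $K$ such that
$$
\|\Phi(u)\|_{\mathcal L(X)}\le K\|u\|_\infty . \tag{3}
$$
By (2) and (3), $\|\lambda(\lambda-A)^{-1}\|\le K+1$ for $\operatorname{Re}\lambda>0$. Thus $T$ is bounded analytic.

Again by (2), $D_k=\Phi(v_k)$, where $v_k(s)=e^{-s/2^{k+1}}-e^{-s/2^k}$. These functions are nonnegative, and $\sum_kv_k\le1$ by telescoping. So (3) gives $\|\sum_{|k|\le n}\varepsilon_kD_k\|\le K$ for all signs $\varepsilon_k=\pm1$. Averaging over the signs cancels the cross terms, and we obtain
$$
\sum_{|k|\le n}\|D_kx\|^2=\operatorname*{Average}_{\varepsilon}\Big\|\sum_{|k|\le n}\varepsilon_kD_kx\Big\|^2\le K^2\|x\|^2 .
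$$
The same holds for $D_k^*$, because taking adjoints preserves norms. Now let $n\to\infty$.

### Step 3. (D) implies a square function estimate

From now on assume (D), and put $G(t)=\sqrt t\,AT(t/2)$. We claim that there is $C$ with
$$
\int_0^\infty\|G(t)x\|^2dt\le C^2\|x\|^2,\qquad \int_0^\infty\|G(t)^*x\|^2dt\le C^2\|x\|^2\qquad(x\in X). \tag{4}
$$

Let $h=2^k$ and $h\le t\le 2h$. By (1), the operator
$$
F=(I-hA)(I-2hA)T(t/2)
$$
has norm at most $6M$. The resolvent identity gives $D_k=hAJ_kJ_{k+1}$, and therefore
$$
hAT(t/2)=FD_k=D_kF .
$$
It follows that
$$
\int_h^{2h}\|G(t)x\|^2dt\le 36M^2\|D_kx\|^2\int_h^{2h}\frac{t}{h^2}\,dt=54M^2\|D_kx\|^2 .
$$
Since $(D_kF)^*=F^*D_k^*$, the same bound holds with $G(t)^*$ and $D_k^*$. Summing over $k$ proves (4) with $C^2=54M^2K^2$.

### Step 4. The state is bounded by the averages of the input

Let $u\in L^\infty(0,\infty)$ have bounded support, and write
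$$
Hu(t)=\frac1t\int_0^tu(s)\,ds .
$$
For $x\in D(A^2)$, integration by parts gives
$$
\begin{aligned}
\Phi(u)x=\int_0^\infty u(t)AT(t)x\,dt
&=-\int_0^\infty\Big(\int_0^tu(s)\,ds\Big)A^2T(t)x\,dt\\
&=-\int_0^\infty Hu(t)\,G(t)^2x\,dt .
\end{aligned} \tag{5}
$$
There are no boundary terms, because $\int_0^tu$ is bounded and vanishes at $t=0$, while $AT(t)x\to0$ as $t\to\infty$. The integrals converge absolutely, since the integrands are bounded and, by (1), are $O(t^{-2})$ at infinity.

Pair (5) with a unit vector $y$ and write $\langle G(t)^2x,y\rangle=\langle G(t)x,G(t)^*y\rangle$. Cauchy–Schwarz and (4) give
$$
\boxed{\ \|\Phi(u)x\|\le C\Big(\int_0^\infty|Hu(t)|^2\,\|G(t)x\|^2\,dt\Big)^{1/2}\le C^2\|u\|_\infty\|x\|.\ } \tag{6}
$$

Now let $x\in X$ be arbitrary, and choose $x_n\in D(A^2)$ with $x_n\to x$. The sequence $\Phi(u)x_n$ is Cauchy in $X$ by (6), and it tends to $\Phi(u)x$ in $X_{-1}$. By (4), the middle term of (6) is a continuous seminorm on $X$. Hence $\Phi(u)x\in X$ and (6) holds for every $x\in X$.

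### Step 5. (D) implies (iii) and (ii)

*Proof of (iii).* Put $|x|^2=\int_0^\infty\|G(t)x\|^2dt$. Then $|x|\le C\|x\|$ by (4). Taking $u=\mathbf 1_{[0,r]}$ in (6) gives
$$
\|T(r)x-x\|\le C|x| . \tag{7}
$$
Letting $r\to\infty$ gives $\|x\|\le C|x|$. So $|\cdot|$ is an equivalent Hilbert norm. The semigroup is contractive for this norm, because
$$
|T(s)x|^2=\int_{2s}^\infty(t-2s)\,\|AT(t/2)x\|^2\,dt\le|x|^2 .
$$

*Proof of (ii).* The term $T(\cdot)z_0$ is continuous, and we can expand $u$ in a basis of $U$. So we may assume that $z_0=0$, $U=\mathbb C$ and $B1=A_{-1}x$. Extend $u$ by zero to the negative axis and put $u_\tau(s)=u(\tau-s)$. Then $z(\tau)=\Phi(u_\tau)x\in X$, and (6) gives
$$
\|z(\sigma)-z(\tau)\|^2\le C^2\int_0^\infty|Hu_\sigma(t)-Hu_\tau(t)|^2\,\|G(t)x\|^2\,dt .
$$
The average $Hu_\tau(t)=\frac1t\int_{\tau-t}^\tau u(s)\,ds$ is continuous in $\tau$ and is bounded by $\|u\|_{L^\infty(0,\tau)}$. By (4) and dominated convergence, $z(\sigma)\to z(\tau)$ as $\sigma\to\tau$.

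This completes the proof of Theorem 1. ∎

## 3. Integral input-to-state stability

Let $\mathcal K_\infty$ be the set of increasing homeomorphisms of $[0,\infty)$. A *Young function* is a convex $\mu\in\mathcal K_\infty$ such that $\mu(a)/a$ tends to $0$ as $a\to0$ and to $\infty$ as $a\to\infty$.

**Theorem 2** ([JSZ, Theorem 2 and Corollary 8]). *Suppose that $T$ is exponentially stable and satisfies* (iii). *Let $\dim U<\infty$ and $B\in\mathcal L(U,X_{-1})$. Then there are a Young function $\mu$ and $\theta\in\mathcal K_\infty$ with $\theta(1)\le1$ such that*
$$
\Big\|\int_0^\tau T_{-1}(s)Bu(s)\,ds\Big\|\le\theta\Big(\int_0^\tau\mu(\|u(s)\|)\,ds\Big) \tag{8}
$$
*for all $\tau>0$ and $u\in L^\infty(0,\tau;U)$.*

Together with exponential stability, (8) is the integral ISS estimate. Applying (8) to $u/c$ also shows that its left side is at most the Luxemburg norm
$$
\inf\Big\{c>0:\int_0^\tau\mu(\|u(s)\|/c)\,ds\le1\Big\}.
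$$
This is the infinite-time Orlicz admissibility estimate of [JSZ].

*Proof.* Choose a basis $(e_j)$ of $U$ and write $Be_j=A_{-1}x_j$. Put $f=\|u(\cdot)\|$, extended by zero. Applying (6) to each coordinate of $u$ gives
$$
\Big\|\int_0^\tau T_{-1}(s)Bu(s)\,ds\Big\|\le\|Hf\|_w . \tag{9}
$$
Here $\|\cdot\|_w$ is the norm of $L^2((0,\infty),w(t)\,dt)$, and $w$ is a sufficiently large constant multiple of $e^{-t}+\sum_j\|G(t)x_j\|^2$. This weight is positive, integrable, and independent of $u$ and $\tau$.

By dominated convergence, we can choose $0<\delta_n\le4^{-n}$ such that $\|\min(1,\sqrt{\delta_n/t}\,)\|_w\le2^{-n}$. Put
$$
g(r)=\sum_{n\ge1}\min\big(1,\sqrt{\delta_nr}\,\big).
$$
The series converges locally uniformly. Its sum is concave, belongs to $\mathcal K_\infty$, and satisfies $\|g(1/t)\|_w\le1$. Moreover, $g(r)\le\sqrt r$ for all $r$, and $g$ is a constant multiple of $\sqrt r$ on $[0,1]$. Hence $\mu=g^{-1}$ is a Young function.

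Let $E=\int_0^\tau\mu(f(s))\,ds$. Jensen's inequality gives
$$
Hf(t)=\frac1t\int_0^tg\big(\mu(f(s))\big)\,ds\le g(E/t).
$$
So (9) implies (8) with $\theta(E)=\|g(E/t)\|_w$.

Since $g$ is increasing and concave, $g(E/t)\le\max(1,E)\,g(1/t)$. Thus $\theta$ is finite, and it is continuous by dominated convergence. It is strictly increasing, with $\theta(0)=0$ and $\theta(1)\le 1$. It is unbounded by monotone convergence. ∎

## 4. Removing the stability assumption

Call $B$ *infinite-time $L^\infty$-admissible* if it is $L^\infty$-admissible and $\|\int_0^\tau T_{-1}(s)Bu(s)\,ds\|\le c\|u\|_\infty$, with $c$ independent of $\tau$ and $u$. When $A$ has dense range, the next result is essentially contained in [JSZ, Sections 2 and 3].

**Theorem 3.** *For an arbitrary $C_0$-semigroup $T$ on a Hilbert space, the following are equivalent.*

- (a) *Every $b\in\operatorname{ran}A_{-1}$, viewed as an operator $\mathbb C\to X_{-1}$, is infinite-time $L^\infty$-admissible.*
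- (b) *$T$ is bounded analytic and similar to a contraction semigroup.*

*If these conditions hold, $\dim U<\infty$ and $\operatorname{ran}B\subset\operatorname{ran}A_{-1}$, then the mild solutions with locally bounded inputs are continuous in $X$, and the conclusion of Theorem 2 holds.*

*Proof.* The operator $\Phi(u)$ is still defined when $u$ has bounded support. Steps 1, 3 and 4 do not use stability, so (b) implies (6) and hence (a). The proofs of continuity and of Theorem 2 use only (4), (6) and $\operatorname{ran}B\subset\operatorname{ran}A_{-1}$.

Assume (a). The closed graph theorem and the uniform boundedness principle give (3) for all $u$ of bounded support. Taking $u=\mathbf 1_{[0,r]}$ shows that $T$ is bounded. Hence $\Phi(u)$ is defined for $u\in L^1\cap L^\infty$, and for $x\in D(A)$ we have $\Phi(u\mathbf 1_{[0,r]})x\to\Phi(u)x$ in $X$ as $r\to\infty$. By density, (3) holds for these $u$ as well. The part of Step 2 after (3) uses only such inputs. So (D) holds, and with it (4), (6) and (7).

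Taking $u=\mathbf 1_{[r,r']}$ in (6) gives
$$
\|T(r')x-T(r)x\|^2\le C^2\int_r^\infty\|G(t)x\|^2\,dt\qquad(r<r').
$$
Thus $Px=\lim_{r\to\infty}T(r)x$ exists. The operator $P$ is bounded and satisfies $PT(s)=P$. By (7), $\|x\|\le C|x|+\|Px\|$. Therefore $(|x|^2+\|Px\|^2)^{1/2}$ is an equivalent Hilbert norm, and the computation in Step 5 shows that $T$ is contractive for it. ∎

**Remark.** The $L^\infty$-Weiss conjecture for $A$ asserts that the necessary condition
$$
\sup_{\operatorname{Re}\lambda>0}\|(\lambda-A_{-1})^{-1}B\|_{\mathcal L(U,X)}<\infty
$$
is sufficient for infinite-time $L^\infty$-admissibility. Let $T$ be bounded analytic and $\dim U<\infty$. If $\operatorname{ran}B\subset\operatorname{ran}A_{-1}$, the condition holds by the resolvent bound for $A$.

Conversely, suppose that the condition holds and let $b\in\operatorname{ran}B$. Then $y_\lambda=(\lambda-A_{-1})^{-1}b$ has a weak limit $y\in X$ along some sequence $\lambda\downarrow0$. Passing to the limit in $b=\lambda y_\lambda-A_{-1}y_\lambda$ gives $b=-A_{-1}y$.

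So, for bounded analytic semigroups, the conjecture for finite-dimensional $U$ is equivalent to (a), and hence to (b). This recovers the $L^\infty$ statement of [JSZ, Remark 17].

## Sources of the ideas

The inequality in Step 1 is a linear form of a standard device for Yosida approximations of monotone operators; see Crandall and Pazy [CP] and Brezis [B, Chapter II]. Averaging over signs is the classical way to pass from unconditional sums to square functions. Renorming by a square function is the idea behind [LM], and Zwart [Z] gave a direct argument of this kind assuming admissibility of $(-A)^{1/2}$ and its adjoint. Splitting an integrand between two square functions is standard in McIntosh's theory and is used with $(-A)^{1/2}$ in [JSZ]. The construction of $g$ is a variant of de la Vallée Poussin's argument.
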